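# A priori bounds for the N-Laplacian up to the critical Trudinger–Moser growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove uniform $L^\infty$ bounds for nonnegative solutions of the Dirichlet problem for $-\Delta_Nu=f(u)$ in $\Omega\subset\mathbb R^N$, with no assumption on the energy. On every bounded Lipschitz domain it suffices that $f\ge0$ be continuous and superlinear, with $\limsup_{t\to\infty} tf/(F\log F)<N/(N-1)$, where $F$ is the primitive of $f$. On $C^2$ domains we reach the critical nonlinearities $t^b\exp(t^{N/(N-1)})$ for all $b>-1$. The bound, which is locally uniform in a multiplicative parameter, can fail at $b=-1$.

## 1. Introduction

Let $N\ge2$ and $N'=N/(N-1)$. We study
$$-\Delta_Nu=\lambda f(u)\ \text{ in }\Omega,\qquad u\ge0,\qquad u\in W^{1,N}_0(\Omega).\tag{1}$$
The critical growth in the sense of Trudinger and Moser is $\exp(t^{N'})$.

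### Previous results

Building on de Figueiredo–Lions–Nussbaum [FLN] and Brezis–Merle [BM], Lorca, Ruf and Ubilla [LRU] proved a priori bounds on strictly convex domains. They treat superlinear $f$ that are either $O(e^{t^\alpha})$ with $\alpha<1$, or comparable to $e^t$. See also [DP].

Romani [R] proved the bound on strictly convex $C^{1,\gamma}$ domains. He assumes that $f\ge0$ is $C^1$ and eventually nondecreasing, that $f(t)/t^{N-1+d}\to\infty$ for some $d>0$, and that $f'/f$ has a finite limit. To my knowledge these are the best results for $N\ge3$. They require convexity and at most exponential growth.

More is known for $N=2$. Atkinson and Peletier [AP] analysed radial solutions. For the model nonlinearities $t^{\alpha-1}e^{t^\alpha}$, $1\le\alpha\le2$, there is a compactness theory under an energy bound [DT, MMT]. On smooth simply connected domains, Hu, Wu and Zou [HWZ] recently proved the energy bound for $\alpha=2$. Chen, Luo, Peng and Zhong [CLPZ] bounded the normalised energy on such domains uniformly in $\alpha\in[1,2]$, allowing weights. These two bounds are also uniform as $\lambda\to0$. We consider neither weights nor that limit.

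### New results

Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta_N$. Our standing hypothesis is:

**(H)** $\Omega$ is a bounded Lipschitz domain, $f:[0,\infty)\to[0,\infty)$ is continuous, $J\subset(0,\infty)$ is compact, and
$$(\min J)\,\liminf_{t\to\infty}f(t)/t^{N-1}>\lambda_1(\Omega).$$

Let $\mathcal U$ be the set of bounded weak solutions of (1) with $\lambda\in J$. Define $F(t)=\int_0^tf$ and, for large $t$,
$$q(t)=\frac{f(t)}{F(t)},\qquad D(t)=N'\log\big(q(t)^NF(t)\big)-tq(t).$$

**Theorem 1.** *Under (H), $\sup_{u\in\mathcal U}\int_\Omega(f(u)+F(u))<\infty$. No upper bound on the growth of $f$ is needed.*

**Theorem 2.** *Assume (H) and one of the following conditions, where all limits are taken as $t\to\infty$.*

**(a)** $\displaystyle\limsup\frac{tf(t)}{F(t)\log F(t)}<N'$.

**(b)** *$q\to\infty$ and $D-N^2N'\log q\to\infty$.*

**(c)** *$q\to\infty$ and $D\to\infty$; moreover $\Omega$ is of class $C^2$, and $f$ is positive and locally Lipschitz on $(0,\infty)$.*

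**(d)** *Either $f(t)=O(e^{\varepsilon t})$ for every $\varepsilon>0$, or $f$ is comparable for large $t$ to a positive $C^1$ function $g$ with $g'/g\to\beta\in(0,\infty)$.*

*Then there is a constant $C$ such that every weak solution of (1) with $\lambda\in J$ satisfies $\|u\|_\infty\le C$.*

**Theorem 3 (sharpness).** *Let $\Omega$ be the unit ball and $f(t)=t^{N-1}(1+t)^{-N}e^{t^{N'}}$. Then $\mathcal U$ is unbounded in $L^\infty$ for some compact $J\subset(0,\infty)$.*

Case (d) contains the main theorem of [R] and both growth classes of [LRU]. It extends them from strictly convex to arbitrary Lipschitz domains. Cases (a)–(c) go beyond exponential growth, as the following examples show.

* If $f(t)\sim t^be^{\gamma t^\alpha}$ with $\gamma,\alpha>0$, the quotient in (a) tends to $\alpha$. So the whole range $\alpha<N'$ is covered on every Lipschitz domain.
* Let $f=h(t)e^{\gamma t^{N'}}$ with $\gamma>0$, where $h>0$ and $th'/h$ is bounded for large $t$. Integration by parts gives $tq=\gamma N't^{N'}+O(1)$, so
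$$D(t)=N'\log(th(t))+O(1).$$
The growth condition in (c) is therefore $th(t)\to\infty$, and the one in (b) is $t^{1-NN'}h(t)\to\infty$.
* In particular, (c) covers the Euler–Lagrange equation $-\Delta_Nu=\lambda u^{N'-1}e^{u^{N'}}$ of Moser's functional, in every dimension and on every bounded $C^2$ domain.

In Theorem 3 we have $th(t)\to1$. Hence "$<$" cannot be replaced by "$\le$" in (a), and "$D\to\infty$" cannot be replaced by "$D$ is bounded below" in (c). I do not know whether the logarithmic term in (b) is needed.

### Method

Theorem 1 is proved without moving planes. We use a Rellich–Pohozaev identity with a vector field adapted to the solution, whose derivative vanishes where $u$ is large.

For Theorem 2 we estimate the mass of the components of $\{u>t\}$ around a maximum point, from below by isoperimetry and from above by Picone's inequality [AH]. No classification of entire solutions is needed.

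Several ingredients have precedents. Lemma 4 is classical [T, KP]. Diameter and isoperimetric estimates for superlevel components are used in the plane in [CLPZ]. Proposition 10 is in the spirit of Shafrir's sup+inf inequality [S], and Picone's inequality replaces the Green representation at a maximum point used in [KS]. For $N=2$, a quantity like $D$ governs the radial analysis in [AP].

### Conventions

In Sections 2–6 we absorb $\lambda$ into $f$. This leaves $q$ unchanged and changes $\log F$ and $D$ by bounded amounts. Unless stated otherwise, constants are independent of $u\in\mathcal U$ and $\lambda\in J$. We assume $u\not\equiv0$.

By standard regularity, $u\in C^1(\Omega)\cap C(\overline\Omega)$ and $u=0$ on $\partial\Omega$. On $C^2$ domains, solutions with bounded right-hand side and zero boundary values are $C^1$ up to the boundary [L].

Write $A(\xi)=|\xi|^{N-2}\xi$ and $\sigma=|S^{N-1}|$. For $U\subset\Omega$ put
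$$m(U)=\int_Uf(u),\qquad p(U)=\big(m(U)/\sigma\big)^{1/(N-1)}.$$

## 2. Superlevel sets

In Lemmas 4 and 5, $t\ge0$ and $U$ is a nonempty union of components of $\{u>t\}$. For $s\ge t$ let $U^s=U\cap\{u>s\}$ and $\mu(s)=|U^s|$. For continuous $\phi$ we have $\frac d{ds}\int_{U^s}\phi(u)=\phi(s)\mu'(s)$ wherever $\mu$ is differentiable.

**Lemma 4.** *For $t\le s<s'$,*
$$\int_{U\cap\{s<u<s'\}}|\nabla u|^N=\int_s^{s'}m(U^r)\,dr\le(s'-s)\,m(U).\tag{2}$$
*Moreover,*
$$N\mu(s)\le-p(U^s)\mu'(s)\ \text{ a.e.},\qquad \mu(s')\le e^{-N(s'-s)/p(U)}\mu(s),\tag{3}$$
$$\int_U\big(F(u)-F(t)\big)\le\frac{p(U)\,m(U)}{NN'}.\tag{4}$$

*Proof.* Testing the equation with $\chi_U\min\{(u-s)_+,s'-s\}$ gives (2). In particular $m(U)>0$. The isoperimetric inequality, the coarea formula and Hölder's inequality give
$$\sigma^{1/N}\int_s^{s'}(N\mu)^{1/N'}\le\int_{U\cap\{s<u<s'\}}|\nabla u|\le\Big(\int_s^{s'}m(U^r)\,dr\Big)^{1/N}\big(\mu(s)-\mu(s')\big)^{1/N'}.$$
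Divide by $s'-s$ and let $s'\downarrow s$ to obtain the first inequality in (3). The second follows because $\mu$ is nonincreasing and $p(U^s)\le p(U)$.

The function $s\mapsto p(U^s)m(U^s)$ is nonincreasing. Its derivative is a.e. equal to $N'p(U^s)f\mu'\le-NN'f\mu$. Since the left side of (4) equals $\int_t^\infty f\mu$, integration proves (4). ∎

**Lemma 5.** *Let $\pi$ be the orthogonal projection onto a line. Every compactly supported Lipschitz function $w$ on $\mathbb R^N$ satisfies*
$$|\pi\{w\ge1\}|\le C_N\|\nabla w\|_N^{N-1}\,|\{w\ne0\}|^{1/N}.\tag{5}$$
*Consequently, for $t,a>0$,*
$$|\pi(U\cap\{u\ge t+a\})|\le C_N\big(a^{1-N}m(U)\big)^{1/N'}|U|^{1/N}.\tag{6}$$
*The right side of (6) also bounds the diameter of every connected subset of $U\cap\{u\ge t+a\}$.*

*Proof.* On the hyperplane $\pi^{-1}(y)$, let $E(y)$ be the integral of $|\nabla w|^N$ and let $S(y)$ be the $(N-1)$-dimensional measure of $\{w\neq0\}$. If $y\in\pi\{w\ge1\}$, the Sobolev inequality in dimension $N-1<N$ [GT, Theorem 7.10] gives
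$$1\le C\,E(y)^{1/N}S(y)^{\frac1{N-1}-\frac1N}.$$
Thus $1\le CE(y)^{1/N'}S(y)^{1/N}$. Integrating in $y$ and using Hölder's inequality gives (5).

For (6), take $w=\chi_U\min\{(u-t)_+/a,1\}$ and use (2). The last assertion holds because projections of connected sets are intervals. ∎

For $v>0$ and $w\ge0$, Young's inequality gives Picone's inequality:
$$A(\nabla v)\cdot\nabla\frac{w^N}{v^{N-1}}=Nw^{N-1}A(\nabla\log v)\cdot\nabla w-(N-1)w^N|\nabla\log v|^N\le|\nabla w|^N.\tag{7}$$

**Lemma 6.** *For compact $K\subset\Omega$ we have $\int_K|\nabla\log(1+u)|^N\le C_K$. Moreover, $\sup_{u\in\mathcal U}|\{u>T\}|\to0$ as $T\to\infty$.*

*Proof.* Test the equation with $w^N/(1+u)^{N-1}$, where $0\le w\in C_c^\infty(\Omega)$. Since $f\ge0$, the identity in (7) and Hölder's inequality give
$$\int w^N|\nabla\log(1+u)|^N\le C\int|\nabla w|^N.$$
This proves the first claim. The inequality in (7) gives
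$$\int\frac{f(u)}{(1+u)^{N-1}}\,w^N\le\int|\nabla w|^N.\tag{8}$$

Suppose that $u_k\in\mathcal U$ and $|\{u_k>k\}|\ge c>0$. Let $\Omega'\Subset\Omega$ be any smooth connected open set with $|\Omega\setminus\Omega'|<c/2$. By Poincaré's inequality, $\log(1+u_k)$ stays at bounded $L^N(\Omega')$ distance from its mean. The means must therefore tend to infinity.

It follows that $u_k\to\infty$ in measure on $\Omega$, and a.e. along a subsequence. By (8), (H) and Fatou's lemma, there is $\lambda'>\lambda_1(\Omega)$ with $\lambda'\int w^N\le\int|\nabla w|^N$ for all such $w$. This contradicts the variational characterisation of $\lambda_1(\Omega)$. ∎

## 3. Proof of Theorem 1

For $\varphi\in W^{1,N}(\Omega)$ define the boundary flux
$$\mathcal S(\varphi)=\int_\Omega f(u)\varphi-\int_\Omega A(\nabla u)\cdot\nabla\varphi.$$
It vanishes on $W_0^{1,N}(\Omega)$.

**Proposition 7.** *Under (H), $|\mathcal S(\varphi)|\le C\|\varphi\|_{L^N(\partial\Omega)}$ for all Lipschitz $\varphi$ and all $u\in\mathcal U$.*

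Theorem 1 follows by taking $\varphi=1$ and then using (4) with $t=0$.

*Proof.* Put $\Lambda=m(\Omega)$ and $P=p(\Omega)$.

**Step 1: smooth approximation.** Choose finitely many boxes which, in suitable orthonormal coordinates, have the form
$$Z=(-3r,3r)^{N-1}\times(-3d,3d),\qquad\Omega\cap Z=\{x\in Z:x_N<\psi(x')\}.$$
Here $\psi$ is Lipschitz, $|\psi|<d/2$, and the smaller boxes $Z^0=(-r,r)^{N-1}\times(-d,d)$ cover $\partial\Omega$.

We use the standard approximation of Lipschitz domains [Ve, Theorem 1.12]. The cover and smooth domains $\Omega_j\Subset\Omega$ exhausting $\Omega$ can be chosen so that each $\Omega_j\cap Z$ is the subgraph of a function $\psi_j$, with $\psi_j\to\psi$ uniformly and with bounded Lipschitz constants.

Let $u_j\in W_0^{1,N}(\Omega_j)$ solve $-\Delta_Nu_j=f(u)$. Then $0\le u_j\in C^1(\overline{\Omega_j})$. The $u_j$, extended by zero, form a minimising sequence for $v\mapsto\frac1N\int|\nabla v|^N-\int f(u)v$ on $W_0^{1,N}(\Omega)$. The minimiser is $u$, so uniform convexity gives $u_j\to u$ strongly in $W_0^{1,N}(\Omega)$.

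By the divergence theorem, $\mathcal S(\varphi)=\lim_j\int_{\partial\Omega_j}|\nabla u_j|^{N-1}\varphi$. Hence
$$|\mathcal S(\varphi)|\le C\mathcal B^{1/N'}\|\varphi\|_{L^N(\partial\Omega)},\qquad\mathcal B:=\limsup_j\int_{\partial\Omega_j}|\nabla u_j|^N.$$
It suffices to bound $\mathcal B$. Taking $\varphi=1$ gives
$$P\Lambda\le C_1\mathcal B,\qquad C_1=C_1(\Omega).\tag{9}$$

The Pohozaev identity holds for solutions that are $C^1$ up to the boundary and have a continuous right-hand side [DMS]. For $u_j$, with outer normal $\mathbf n_j$, it reads
$$\frac1{N'}\int_{\partial\Omega_j}|\nabla u_j|^NX\cdot\mathbf n_j=\int_{\Omega_j}\Big(A(\nabla u_j)\cdot DX\,\nabla u_j-\frac1N|\nabla u_j|^N\operatorname{div}X-f(u)X\cdot\nabla u_j\Big).$$
It holds for $C^1$ vector fields $X$, and by mollification for Lipschitz ones. Let $j\to\infty$ and integrate $f(u)X\cdot\nabla u=X\cdot\nabla F(u)$ by parts. We obtain
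$$\limsup_j\int_{\partial\Omega_j}|\nabla u_j|^NX\cdot\mathbf n_j\le C_N\int_\Omega\big(|DX|\,|\nabla u|^N+F(u)\,|\operatorname{div}X|\big).\tag{10}$$

**Step 2: small projections.** Fix $\eta>0$. For $T>0$ put $T_1=e(1+T)$ and $t=T_1+\eta P$. In a box $Z$, let $\pi_i(x)=x_i$ and
$$K=[-2r,2r]^{N-1}\times[-2d,-d]\subset\Omega.$$
By (6), applied to $\{u>T\}$ with $a=\eta P$,
$$|\pi_i\{u\ge t\}|\le C_\eta|\{u>T\}|^{1/N}.$$
Next apply (5) to $\zeta\min\{1,\log_+\frac{1+u}{1+T}\}$, where $\zeta\in C_c^\infty(\Omega)$ is fixed and equals $1$ on $K$. The gradient bound in Lemma 6 gives
$$|\pi_N(K\cap\{u\ge T_1\})|\le C|\{u>T\}|^{1/N}.$$
By Lemma 6 we can choose $T=T(\eta)$, independently of $u$, so that in every box these lengths are at most $r/2$ and $d/2$ respectively.

**Step 3: the vector field.** By Step 2 there are Lipschitz functions $a_1,\dots,a_{N-1},b:\mathbb R\to[0,1]$ with the following properties.

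* $a_i=1$ on $[-r,r]$, $a_i=0$ outside $[-2r,2r]$, $|a_i'|\le2/r$, and $a_i'=0$ a.e. on $\pi_i\{u\ge t\}$.
* $b=0$ on $(-\infty,-2d]$, $b=1$ on $[-d,\infty)$, $|b'|\le2/d$, and $b'=0$ a.e. on $\pi_N(K\cap\{u\ge T_1\})$.

Indeed, on each transition interval one takes the derivative to be a multiple of the indicator function of the complement of the projection.

Let $X=a_1(x_1)\cdots a_{N-1}(x_{N-1})b(x_N)e_N$ on $\overline\Omega\cap Z$, and $X=0$ on the rest of $\overline\Omega$. This field is Lipschitz, with $|DX|\le C(\Omega)$. For large $j$ we have $X\cdot\mathbf n_j\ge0$ on $\partial\Omega_j$, and $X\cdot\mathbf n_j\ge c(\Omega)>0$ on $\partial\Omega_j\cap Z^0$.

The divergence $a_1\cdots a_{N-1}b'$ is supported in $K$, so it vanishes a.e. on $\{u\ge T_1\}$. The whole derivative $DX$ vanishes a.e. on $\{u\ge t\}$.

By (2), $\int_{\{u<t\}}|\nabla u|^N\le t\Lambda$. Summing (10) over the boxes therefore gives
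$$\mathcal B\le C_2\big((T_1+\eta P)\Lambda+F(T_1)\big),\qquad C_2=C_2(\Omega).$$
Choose $\eta=1/(2C_1C_2)$. By (9),
$$P\Lambda\le2C_1C_2\big(T_1\Lambda+F(T_1)\big).$$
Since $\Lambda=\sigma P^{N-1}$, this bounds $P$ and $\Lambda$, and hence $\mathcal B$. ∎

## 4. Maximum points in $C^2$ domains

This section is needed only for case (c). The use of inversions near the boundary goes back to [FLN]. The proof below avoids the strong comparison principle, which is delicate for $N>2$.

**Lemma 8.** *Let $\Omega$ be of class $C^2$, and let $f$ be positive and locally Lipschitz on $(0,\infty)$. There is $d_0=d_0(\Omega)\in(0,1)$ such that every $u\in\mathcal U$ has a maximum point at distance at least $d_0$ from $\partial\Omega$.*

*Proof.* Let $\mathbf n$ now denote the inner normal. By the strong maximum principle and Hopf's lemma [Va], $u>0$ in $\Omega$ and $\partial_{\mathbf n}u>0$ on $\partial\Omega$.

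Fix $\xi\in\partial\Omega$ and place the origin at $\xi-r\mathbf n(\xi)$. If $r=r(\Omega)\in(0,1)$ is small, then:

* $\overline B_r\cap\overline\Omega=\{\xi\}$;
* $\xi+r\mathbf n(\xi)$ is at distance $r$ from $\partial\Omega$;
* $y\cdot\mathbf n(y)>0$ for $y\in\partial\Omega\cap\overline B_{4r}$.

By the last property, a ray from the origin that has met $\overline\Omega$ stays in $\Omega$ until it leaves $\overline B_{4r}$.

Let $x^\varrho=\varrho^2x/|x|^2$ and $u_\varrho(x)=u(x^\varrho)$. On the compact set
$$\{(x,\varrho):x\in\overline\Omega,\ r\le|x|\le\varrho\le2r\},$$
let $W(x,\varrho)$ be the mean of the radial derivative of $u$ over the segment $[x,x^\varrho]$, which may be a single point. Then $W$ is continuous and
$$u_\varrho(x)-u(x)=|x^\varrho-x|\,W(x,\varrho).$$
Also $W>0$ when $x\in\partial\Omega$.

On the compact set $\{W\le0\}$, the values $u(x)$ and $u_\varrho(x)$ therefore lie in a compact subinterval of $(0,\infty)$. On that interval $f\ge c_0>0$ and $f$ has a Lipschitz constant $L_0>0$. These constants may depend on $u$. Put $\varepsilon_0=c_0/(2rL_0)$.

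We claim that $W(\cdot,\varrho)>-\varepsilon_0$ implies $W(\cdot,\varrho)\ge0$. By conformal invariance,
$$-\Delta_Nu_\varrho=(\varrho/|x|)^{2N}f(u_\varrho)\quad\text{in }\Sigma=\Omega\cap B_\varrho.$$
Note that $(\varrho/|x|)^2-1=|x^\varrho-x|/|x|$. At points where $u>u_\varrho$ we thus have
$$f(u)-(\varrho/|x|)^{2N}f(u_\varrho)\le|x^\varrho-x|\Big(L_0|W|-\frac{c_0}{2r}\Big)\le0.$$
Test the difference of the two equations with $(u-u_\varrho)_+\in W_0^{1,N}(\Sigma)$. Strict monotonicity of $A$ gives $u\le u_\varrho$ in $\Sigma$, and the claim follows by continuity.

The set of $\varrho\in[r,2r]$ with $W(\cdot,\varrho)\ge0$ contains $r$. It is relatively open by the claim and compactness. It is also closed: if $W(x,\varrho)<0$, then $x\in\Omega$, so we may assume $|x|<\varrho$, and the inequality persists for nearby $\varrho$. Hence this set is all of $[r,2r]$.

Taking $|x|=\varrho$ shows that $s\mapsto u(\xi+s\mathbf n(\xi))$ is nondecreasing on $[0,r]$. The lemma follows with $d_0=r$. ∎

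## 5. The main inequality

For $Q>0$ put
$$p_*=NN'/Q,\qquad m_*=\sigma p_*^{N-1}.$$

**Lemma 9.** *Let $U$ be a component of $\{u>t\}$, with $F(t)>0$ and $f\le QF$ on $[t,\max_Uu]$. Suppose that $\tau\le\max_Uu$ and $F(t)=e^{-2Nk}F(\tau)$ with $k>0$. Then $p(U)\ge(1-e^{-k})p_*$.*

*Proof.* For $t<s<\tau$ let
$$I(s)=\int_{U^s}F(u),\qquad z(s)=\big(QI(s)/\sigma\big)^{1/(N-1)}.$$
Then $m(U^s)\le QI$ and $p(U^s)\le z$. Applying (4) to $U^s$ gives $I-F\mu\le(z/p_*)I$. By (3), almost everywhere,
$$-I'=-F\mu'\ge\frac{NF\mu}z\ge N\Big(\frac1z-\frac1{p_*}\Big)I.$$
Equivalently, $-z'\ge\frac QN(p_*-z)$. Since $z$ is nonincreasing, this also holds in the sense of distributions. So $e^{-Qs/N}(p_*-z(s))$ is nondecreasing, and
$$z(s)\ge p_*\big(1-e^{-Q(\tau-s)/N}\big).$$

Choose $s$ with $F(s)=e^{-Nk}F(\tau)$. Since $(\log F)'\le Q$, we have $Q(\tau-s)\ge Nk$, so $z(s)\ge(1-e^{-k})p_*$. By (4),
$$\frac{\sigma p(U)^N}{NN'}\ge\int_{U^s}\big(F(u)-F(t)\big)\ge(1-e^{-Nk})\frac{\sigma z(s)^{N-1}}Q.$$
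Hence $p(U)^N\ge(1-e^{-k})^Np_*^N$. ∎

Set $\vartheta=0$ if the hypotheses of Lemma 8 hold, and $\vartheta=1$ otherwise.

**Proposition 10.** *Assume (H). Fix $Q_0>0$ and $T$ with $F(T)>0$. There are constants $C$ and $\tau_0$ with the following property. Let $u\in\mathcal U$, $M=\max u$, $\tau_0\le\tau\le M$ and $Q\ge Q_0$. If $f\le QF$ on $[T,M]$, then*
$$N'\log\big(Q^NF(\tau)\big)-\tau Q\le\vartheta N^2N'\log Q+C.\tag{11}$$

*Proof.* If $\vartheta=0$, let $R=d_0$ and let $x_0$ be the maximum point from Lemma 8. If $\vartheta=1$, let $R=(Q_0/Q)^N$ and let $x_0$ be any maximum point. Put
$$\ell=\tfrac1N\log\big(Q^NF(\tau)\big).$$
The left side of (11) equals $NN'(\ell-\tau/p_*)$. So we must prove
$$\ell+\log R\le\tau/p_*+C.\tag{12}$$

Since $R\le1$, we may assume $\ell\ge\tau/p_*=\tau Q/(NN')$. Then, uniformly as $\tau\to\infty$,
$$\ell\to\infty,\qquad Q=o(\ell).\tag{13}$$
In particular, $\log F(\tau)=N\ell+o(\ell)$ and $\log R=o(\ell)$. Steps 1 and 2 use the assumption $\ell\ge\tau/p_*$ only through (13).

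**Step 1: localisation.** Let $n=\lceil\log\ell\rceil$. For $1\le k\le n+2$ define $t_k$ by
$$F(t_k)=e^{-2Nk}F(\tau).$$
Let $V_k$ be the component of $\{u>t_k\}$ containing $x_0$. These sets increase with $k$. For large $\tau$ we have $t_{n+2}>T+1$, and hence $t_k-t_{k+1}\ge2N/Q$. Lemma 9 gives
$$m(V_k)\ge(1-e^{-k})^{N-1}m_*.\tag{14}$$

By Theorem 1,
$$|\{u>t_{n+2}-1\}|\le\frac C{F(t_{n+2}-1)}\le\frac{Ce^Q}{F(t_{n+2})}=e^{-N\ell+o(\ell)}.$$
Using (6) with $a=1$ and $m(\Omega)\le C$, we get
$$\operatorname{diam}V_{n+2}\le e^{-\ell+o(\ell)}.\tag{15}$$

**Step 2: an upper bound for the mass.** The function $v=\min\{u,\tau\}$ is a supersolution of $-\Delta_Nv=0$, being the minimum of two supersolutions [HKM, Chapter 3]. Thus $\nu=-\Delta_Nv$ is a nonnegative measure on $\Omega$.

Test the equations for $u$ and $v$ with $\chi_{V_k}\min\{1,(u-t_k)_+/\delta\}$. For small $\delta$, the gradient of this function is supported in $\{u<\tau\}$. Letting $\delta\to0$ gives
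$$\nu(V_k)=m(V_k).$$

For bounded, locally Lipschitz $\varphi\in W^{1,N}(\Omega)$ we have
$$\int\varphi\,d\nu=\int A(\nabla v)\cdot\nabla\varphi+\mathcal S(\varphi).$$
Indeed, this is clear if $\varphi$ has compact support, and also if $\varphi$ vanishes near the compact set $\{u\ge\tau\}$. The general case follows with a cutoff.

For $L>0$ let $w_L=\min\{L,\log_+(R/|x-x_0|)\}$, so that $\int|\nabla w_L|^N\le\sigma L$. Take $\varphi=w_L^N(v+1/Q)^{1-N}$. Since $\varphi-Q^{N-1}w_L^N\in W_0^{1,N}(\Omega)$, we have $\mathcal S(\varphi)=Q^{N-1}\mathcal S(w_L^N)$.

If $\vartheta=0$, this flux is zero. If $\vartheta=1$, Proposition 7 and the bound $\mathcal H^{N-1}(\partial\Omega\cap B_\rho(x_0))\le C\rho^{N-1}$ give
$$\mathcal S(\varphi)\le CQ^{N-1}\Big(\int_{\partial\Omega}\Big(\log_+\frac R{|x-x_0|}\Big)^{N^2}\Big)^{1/N}\le CQ^{N-1}R^{(N-1)/N}\le C.$$
In both cases, (7) and $v\le\tau$ yield
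$$\int w_L^N\,d\nu\le(\tau+1/Q)^{N-1}(\sigma L+C).\tag{16}$$

By (15), we can choose $L=\ell+o(\ell)$ so that $w_L=L$ on $V_{n+2}$. Then (16) gives
$$p(V_{n+2})\le(1+o(1))\,\tau/\ell.\tag{17}$$

**Step 3: sharp localisation.** By (17) and $\ell\ge\tau/p_*$, we have $p(V_k)\le2p_*=C/Q$ for all $k\le n+2$. For $k\le n$, apply (4) to $V_{k+2}$:
$$\big(F(t_{k+1})-F(t_{k+2})\big)\,|V_{k+1}|\le CQ^{-N}.$$
Hence $|V_{k+1}|\le Ce^{2Nk-N\ell}$. Now apply (6) to $V_{k+1}$ with $a=t_k-t_{k+1}\ge2N/Q$. Since $a^{1-N}m(V_{k+1})\le C$, we obtain
$$\operatorname{diam}V_k\le Ce^{2k-\ell}\qquad(1\le k\le n).\tag{18}$$

**Step 4: conclusion.** Now take $L=\ell+\log R$, so that $L\sim\ell$. By (18), $w_L\ge L-Ck$ on $V_k$. Hence $(w_L/L)^N\ge1-k\delta$ on $V_k$, with $\delta=C/L$. For large $\tau$ we have $n\delta<1$. As the $V_k$ are nested,
$$(w_L/L)^N\ge(1-n\delta)\chi_{V_n}+\delta\sum_{k=1}^{n-1}\chi_{V_k}.$$

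By (14), $\nu(V_k)\ge(1-Ne^{-k})m_*$. Since $e^{-n}\le1/\ell$, integration gives
$$\int w_L^N\,d\nu\ge L^Nm_*\big(1-\delta-Ne^{-n}-N\delta\big)\ge L^Nm_*(1-C/L).$$
Comparing with (16), we find
$$(p_*L)^{N-1}(1-C/L)\le(\tau+1/Q)^{N-1}(1+C/L).$$
Thus $p_*(L-C)\le\tau+1/Q$. Since $Qp_*=NN'$, this is (12). ∎

## 6. Proof of Theorem 2

We use the standard estimate
$$\|u\|_\infty\le C\|f(u)\|_2^{1/(N-1)}.\tag{19}$$

**Every weak solution is bounded.** Let $G=\log F$. In cases (a)–(c), for large $t$,
$$tG'\le N'G+NN'\log_+G'.$$
This first gives $G'\le G$ for large $t$, and then $tG'\le N'G+C\sqrt G$. The latter is a linear differential inequality for $\sqrt G$, and it yields $G\le Ct^{N'}$. So $f(t)\le C\exp(Ct^{N'})$, which also holds in case (d).

By Trudinger's inequality, $f(u)\in L^2$ for each nonnegative $u\in W_0^{1,N}(\Omega)$. By (19), every weak solution belongs to $\mathcal U$.

Suppose now, for a contradiction, that $M=\max u\to\infty$ along a sequence in $\mathcal U$.

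**Cases (b) and (c), and case (a) with $\limsup q=\infty$.** Fix $T$ with $F(T)>0$. Let $\tau$ maximise $q$ on $[T,M]$, and let $Q=q(\tau)$. Then $Q\to\infty$ and $\tau\to\infty$. Proposition 10 gives
$$D(\tau)\le\vartheta N^2N'\log q(\tau)+C.$$
This contradicts (b), and it contradicts (c), where $\vartheta=0$.

In case (a), fix $\alpha\in(0,N')$ with $tq\le\alpha\log F$ for large $t$. Then $D(\tau)\ge(N'/\alpha-1)\tau q(\tau)$, which is again a contradiction.

**Case (a) with $\beta=\limsup q\in(0,\infty)$.** With $\alpha$ as above, fix $Q\in(\beta,N'\beta/\alpha)$ and $T$ such that $q\le Q$ on $[T,\infty)$. Choose $\tau_i\to\infty$ with $q(\tau_i)\to\beta$. At $\tau=\tau_i$ the left side of (11) is at least
$$\tau_i\big(N'q(\tau_i)/\alpha-Q\big)-C,$$
which tends to infinity. So (11) fails for some fixed large $i$. This is a contradiction as soon as $M\ge\tau_i$.

**Case (a) with $q\to0$, and the first alternative in (d).** Here $f(t)=O(e^{\varepsilon t})$ for every $\varepsilon>0$. Theorem 1 and (3) give $|\{u>s\}|\le|\Omega|e^{-cs}$ with a uniform $c>0$. Hence $f(u)$ is bounded in $L^2$, and (19) bounds $M$.

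**The second alternative in (d).** Here $f$, $F$ and $g$ are comparable for large $t$. Fix $Q$ and $T$ with $F(T)>0$ and $f\le QF$ on $[T,\infty)$, and take $\tau=M$. Then $\ell=(\beta/N+o(1))M$. So (13) holds, and Steps 1 and 2 of the proof of Proposition 10 apply. By (17) and (14),
$$\frac N{p(V_{n+2})}\ge\beta-o(1),\qquad|V_1|\ge\frac{m(V_1)}{QF(M)}\ge\frac c{g(t_1)}.$$

Fix $Y>0$. Since $t_1-t_{n+2}\to\infty$, we may apply (3) to $V_{n+2}$ between the levels $t_1-y$ and $t_1$, for $0\le y\le Y$. Together with $g'/g\to\beta$, this gives, uniformly in such $y$,
$$|\{u>t_1-y\}|\ge\frac{c\,e^{(\beta-o(1))y}}{g(t_1)},\qquad f(t_1-y)\ge c\,e^{-(\beta+o(1))y}g(t_1).$$
Therefore
$$\liminf\int_\Omega F(u)=\liminf\int_0^Mf(s)\,|\{u>s\}|\,ds\ge cY,$$
with $c>0$ independent of $Y$. For large $Y$ this contradicts Theorem 1. ∎

## 7. Proof of Theorem 3

We compare radial solutions with a solution of Liouville's equation, as is done for $N=2$ in [AP]. Write $f=he^{t^{N'}}$ with $h(t)=t^{N-1}(1+t)^{-N}$. Then
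$$\frac{f'}f=\frac{N-1}t-\frac N{1+t}+N't^{N'-1}>0,\qquad f(t)\ge ct^{N-1}.$$

Let $u$ be a radial solution of $-\Delta_Nu=f(u)$ with $u(0)=M$ large and $u'(0)=0$. Since $-ru'$ is positive and increasing, $u$ has a first zero $R_M$. Picone's inequality gives $c\le\lambda_1(B_{R_M})$, so $R_M\le C$. The function $u(R_Mx)$ solves (1) in the unit ball with $\lambda=R_M^N$. It therefore suffices to bound $R_M$ from below.

Define
$$Q=N'M^{N'-1},\qquad p_*=\frac{NN'}Q,\qquad\ell=\frac M{p_*}=\frac{M^{N'}}N,\qquad\rho^N=\frac{Np_*^{N-1}}{f(M)}.$$
Then $p_*^{N-1}=N^{N-1}/M$. Since $Mh(M)\to1$, $\rho$ is comparable to $e^{-\ell}$. Put $s=\log(r/\rho)$ and $u=M-p_*y(s)$. The equation becomes
$$\big((y')^{N-1}\big)'=E:=Ne^{Ns}\frac{f(u)}{f(M)},\qquad y'\sim e^{N's}\ \text{ as }s\to-\infty.$$
Define $s_1$ by $y(s_1)=\ell-2$, that is, $u=2p_*$. We work on $(-\infty,s_1]$.

**Lower bound for $y$.** We have $f'/f\le Q$ on $[2p_*,M]$. This is immediate for $t\ge N-1$, and on $[2p_*,N-1]$ we have $f'/f\le Q/2+C$. Hence $E'\ge N(1-N'y')E$.

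Integrating from $-\infty$ gives $E\ge N(y')^{N-1}(1-y')$, that is, $y''\ge N'y'(1-y')$. So $e^{N's}(1/y'-1)$ is nonincreasing, and it tends to $1$ at $-\infty$. It follows that
$$y\ge\zeta:=\tfrac1{N'}\log\big(1+e^{N's}\big).$$
Note that $s_+\le\zeta\le s_++1$. In particular $s_1\le\ell$.

**Upper bound for $y$.** Since $f$ is increasing,
$$E\le N\,\frac{h(M-p_*\zeta)}{h(M)}\exp\Big(Ns+N\ell\big[(1-\zeta/\ell)^{N'}-1\big]\Big).\tag{20}$$

First suppose $\zeta\le\ell/2$. Write the right side of (20) as $Ne^{a+b}$ with $a=Ns-NN'\zeta$. Taylor's formula gives $b\le C(\zeta+\zeta^2)/\ell$. By convexity, $(1-x)^{N'}-1\le-(1+c)x$ on $[0,\frac12]$, so $a+b\le C-c|s|$. We have $Ne^a=((\zeta')^{N-1})'$ and $e^{a+b}\le e^a+b_+e^{a+b}$. Hence, with a smaller $c>0$,
$$E\le\big((\zeta')^{N-1}\big)'+C\ell^{-1}e^{-c|s|}.$$

Next suppose $\zeta\ge\ell/2$, and put $k=\ell-\zeta\ge2$. Then $h(M-p_*\zeta)/h(M)=h(p_*k)/h(M)\le Ck^{N-1}$. The exponent in (20) is at most $-Nk\big(1-(k/\ell)^{N'-1}\big)\le-ck$. Hence, again with a smaller $c>0$,
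$$E\le Ce^{-c(\ell-s)}.$$

Integrating these two bounds and using $\zeta'\le1$, we get
$$y'\le1+C/\ell+Ce^{-c(\ell-s)}\qquad(s\le s_1).$$
Also $f(u)\le f(M)$ gives $y'\le e^{N's}$, so $s_1>0$ and $y(0)\le1$. Since $s_1\le\ell$, integration over $[0,s_1]$ gives
$$\ell-2=y(s_1)\le s_1+C.$$
Thus $R_M\ge\rho e^{s_1}\ge c>0$. ∎
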